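\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EM}{\textsc{empty}}
\newcommand{\NE}{\textsc{nonempty}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\tw}{\mathfrak{w}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ind}{ind}

\title{Bounded Recall in the Banach--Mazur Game:\\
Finite Witnesses and the Independence of Telg\'arsky's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

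\begin{document}
\maketitle

\begin{abstract}
A $k$-tactic in the Banach--Mazur game reads only the opponent's last $k$
moves. Telg\'arsky conjectured in 1987 that for every $k$ there is a space on
which \NE{} has a winning $(k+1)$-tactic but no winning $k$-tactic. We prove
that the conjecture holds in a ccc forcing extension of every model of $\ZFC$,
with zero-dimensional Hausdorff examples. No large cardinals are used. The
spaces turn the game into a generation problem, in which \NE{} must keep
producing new elements of languages that she cannot identify. Any $k+1$
consecutive moves form a witness for a family of these languages, and she can
serve the whole family at once. A capture theorem shows that $k$ moves are too
few. We then prove that, under $\GCH$ alone, every winning strategy on a regular
space reduces to a $3$-tactic. The known refutation of the conjecture also
assumed a square principle. For regular spaces, the conjecture is therefore
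independent of $\ZFC$.
\end{abstract}

\section{Introduction}

Two players take turns choosing the terms of a decreasing sequence of nonempty
open sets. The first player, \EM{}, wants the intersection to be empty. The
second, \NE{}, wants a point to survive. A strategy may consult the whole
history. A $k$-tactic sees only a \emph{window}, the last $k$ moves of \EM{}.

\citet{debs} found a completely regular space on which \NE{} has a winning
$2$-tactic but no winning $1$-tactic. \citet[p.~236]{telgarsky} conjectured that
every further move of recall is also needed on some space; see also
\citet[Conjecture~2]{bjs}. \citet{bdmy} refuted this for regular spaces under
$\GCH+\square$. In the other direction, we know of no published example, in any
model of set theory, of a space with a winning strategy and no winning
$2$-tactic.

Our first result shows that the full conjecture is consistent, relative to
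$\ZFC$ alone. Our second removes $\square$ from its refutation.

\paragraph{Finite witnesses: why $k+1$ moves suffice.}
Our witnesses resemble those in the characterization of language generation in the limit
by \citet{li}. There, a target becomes \emph{active} once a finite witness has
been observed, and it stays active. The generator never has to identify its
target, because the active targets have infinitely many elements in common. The
size of the witnesses then defines a hierarchy.

We build such a problem into a topological space. A play determines a family of
languages $L_\xi\subseteq\omega$, and \NE{} wins if she produces infinitely many
elements of each. The witness for $\xi$ has $k+1$ parts, one in each of $k+1$
consecutive moves. Although \EM{} can destroy part of a witness, \NE{} can renew
it before it leaves her window. She then generates from all active languages
together.

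\paragraph{Witness length: a complete hierarchy.}
To defeat a $k$-tactic, we construct a play that captures all its replies while
one required language stays unwitnessed. A pigeonhole argument does this for a
bounded stretch of time. It does not iterate, because consecutive windows
overlap. The main new step is to use two copies of the construction at very
different cardinalities, and to require a witness in both at once. Each copy
hides the target while the other is being reset. Theorem~\ref{thm:hierarchy}
follows: every finite amount of recall is optimal on some space, and on one
space no finite amount suffices.

\paragraph{Why cardinal arithmetic matters.}
Our spaces are ccc, but the continuum is large in the model. Under $\GCH$, a
regular space always has enough room to record the history in three consecutive
moves. This is Theorem~\ref{thm:gch}.

\subsection{Relation to earlier work}

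The known reductions to $2$-tactics code the history into an antichain below the
current move. The method originates with \citet{debs} and was put in general
form by Galvin; see \citet[Theorem~39]{bjs} and \citet[Section~2]{bdmy}.
\citet{so22,so26} extend Galvin's theorem. \citet{bdmy} derive its hypothesis for
all regular spaces from $\GCH+\square$. \citet{bds} show, relative to a huge
cardinal, that $\GCH$ does not imply this hypothesis. Our proof of
Theorem~\ref{thm:gch} uses Galvin's coding, but needs less room and spends one
more move.

The covering games of \citet{bjs} are the closest precedent for our winning
condition. In particular, their coherent decompositions resemble the way \NE{}
passes a nested sequence of sets from round to round. Several other ingredients
are standard. Representing an order by almost inclusion with finite conditions
follows \citet{hechler}, and our basic open sets are of Mathias--Ellentuck type
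\citep{ellentuck}. Products of rapidly increasing regular cardinals modulo ideals
are familiar from pcf theory \citep{shelah}. From \citet{li} we take the view
of targets as languages served from a common intersection. Our witnesses, and the
form of the lower bound as capture with avoidance, have analogues in their work. We use none of their theorems.

Section~\ref{sec:model} states the results. Sections~\ref{sec:witness}
and~\ref{sec:capture} contain the combinatorics, in $\ZFC$.
Section~\ref{sec:spaces} builds the spaces, and Section~\ref{sec:hierarchy}
proves the hierarchy. Section~\ref{sec:gch} treats $\GCH$, and
Section~\ref{sec:scope} lists what remains open.

\section{The game and the main results}\label{sec:model}

In round $n<\omega$ of the game on a nonempty space $X$, \EM{} chooses a nonempty
open set $U_n$ and \NE{} answers with a nonempty open set $V_n\subseteq U_n$. It
is required that $U_{n+1}\subseteq V_n$. She wins if
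$\bigcap_nU_n\ne\varnothing$. Regular spaces are assumed to be Hausdorff.

\begin{definition}[Tactics and their width]
For $m\ge1$, an \emph{$m$-tactic} is a strategy for \NE{} of the form
$V_n=\tau(U_{\max(0,n-m+1)},\ldots,U_n)$. The \emph{tactic width} $\tw(X)$ is the
least $m$ for which she has a winning $m$-tactic. It is $\omega$ if she has a
winning strategy but no winning $m$-tactic for any $m$. It is $\omega+1$ if she
has no winning strategy.
\end{definition}

Telg\'arsky's conjecture says that $k+1$ is a tactic width for every $k\ge1$.

\begin{theorem}[Tactic-width hierarchy]\label{thm:hierarchy}
There is a ccc partial order forcing that every value in
$\{1,2,\ldots,\omega,\omega+1\}$ is the tactic width of a zero-dimensional
Hausdorff ccc space.
\end{theorem}

\begin{theorem}[Normalization under $\GCH$]\label{thm:gch}
Assume $\GCH$. If \NE{} has a winning strategy on a regular space, then she has a
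winning $3$-tactic on it.
\end{theorem}

\begin{corollary}[Independence]
If $\ZFC$ is consistent, then so is $\ZFC$ with Telg\'arsky's conjecture, and the
restriction of the conjecture to regular spaces is independent of $\ZFC$. The
same holds for its restriction to completely regular spaces.
\end{corollary}

The corollary is immediate, since zero-dimensional Hausdorff spaces are
completely regular.

We write $A\subseteq^*B$ if $A\setminus B$ is finite. A binary sequence is
identified with the set of positions of its ones. For $n<\omega$, the set
$A\setminus n$ is $\{m\in A:m\ge n\}$. An \emph{ideal} in a preorder is a
nonempty, directed, downward closed subset.

\section{Finite witnesses}\label{sec:witness}

Fix $k\ge1$. We define a preorder $D$ of moves and a set $Q$ of targets.

\subsection{The construction}

Let $\theta$ be regular and uncountable. Well-order $T=\omega\times\theta^k$
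lexicographically, and write its elements as $t=(t_0,\ldots,t_k)$. \emph{Row $m$}
is the set of $t$ with $t_0=m$. Define cardinals by recursion on $t$:
\[
 \nu_t=\theta+\sup_{u<t}\mu_u,\qquad \mu_t=(2^{\nu_t})^+,
 \qquad\text{and put}\quad Q=\prod_{t\in T}\mu_t .
\]
The symbols $\le$, $\max$ and $\sup$ are pointwise on functions and on tuples of
functions. For $f,g\in Q$, put $[f>g]=\{t:f(t)>g(t)\}$ and $\supp f=[f>0]$.

For $0\le i\le k$, a set $Z\subseteq T$ is \emph{$i$-small} if some
$\gamma<\theta$ satisfies $t_1,\ldots,t_i<\gamma$ for all $t\in Z$. Thus every
set is $0$-small. Only the empty set is called \emph{$(k+1)$-small}. Each class
is closed under subsets and under unions of fewer than $\theta$ sets, and every
$(i+1)$-small set is $i$-small.

\begin{definition}[Moves and required targets]\label{def:band}
Let $D$ consist of the tuples $d=(d_0,\ldots,d_k)\in Q^{k+1}$ in which each
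$\supp d_i$ is $i$-small. Put $d\preceq e$ if $[d_i>e_i]$ is $(i+1)$-small for
every $i\le k$, and $[d_0>e_0]$ meets only finitely many rows.

For an ideal $I$ of $D$, let $K(I)$ be the set of $\xi\in Q$ such that:
\begin{enumerate}[label=(K\arabic*)]
\item $\supp\xi$ meets each row in a finite set;
\item $[\xi>d_0]$ is finite for some $d\in I$;
\item for each $t\in T$, some $d\in I$ has $\xi(t)\le d_k(t)$.
\end{enumerate}
\end{definition}

The relation $\preceq$ is a preorder, and $d\le e$ implies $d\preceq e$. Both $D$
and $Q$ are closed under suprema of fewer than $\theta$ elements. If
$I\subseteq I'$, then $K(I)\subseteq K(I')$.

A move consists of $k+1$ records of upper bounds. A later move may lower record
$i$, but only on a set small enough to be copied into record $i+1$. The last
record is never lowered.

Call this structure the \emph{band} with parameter $\theta$. We use two bands.
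The first, $(T^{(1)},Q^{(1)},D^{(1)})$, has $\theta=\omega_1$. The second has
$\theta=|D^{(1)}|^+$. The \emph{system} is given by
\[
 T=T^{(1)}\sqcup T^{(2)},\qquad Q=Q^{(1)}\times Q^{(2)},\qquad
 D=D^{(1)}\times D^{(2)}.
\]
Its rows are the rows of the two bands, and a set is $i$-small if both its parts
are. Definition~\ref{def:band} then describes the product preorder and defines
$K(I)$ for the system. Here $D$ and $Q$ are closed under countable suprema. The
rest of this section concerns the system.

\subsection{Why \texorpdfstring{$k+1$}{k+1} moves suffice}

Superscripts on moves denote time. For a sequence $u=(u^0,\ldots,u^j)$ in $D$
with $j\le k$, put
\[
 \Delta(u)=\max(u^0_0,u^1_1,\ldots,u^j_j),\qquad
 Z(u)=[\Delta(u^0,\ldots,u^j)>\Delta(u^1,\ldots,u^j)],
\]
where $\Delta$ of the empty sequence is $0$. A sequence $u$ of $k+1$ moves is a
\emph{witness} for $\xi$ if $\xi\le\Delta(u)$.

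For a nonempty sequence $w$ of at most $k+1$ moves, define $\rho(w)\in D$ as
follows. Start with the last move of $w$. For each $j<|w|$, let $u$ be the suffix
of $w$ of length $j+1$. If $Z(u)$ is $j$-small, raise record $j$ to its maximum
with $\Delta(u)$ on the set $Z(u)$.

\begin{lemma}[Persistence of witnesses]\label{lem:persist}
Let $(d^n)_{n<\omega}$ be a sequence in $D$, and let $w_n$ consist of its last
$\min(n+1,k+1)$ terms up to $d^n$. Suppose that $\rho(w_n)\preceq d^{n+1}$ for
all $n$. Let $I$ be the ideal generated by the sequence, and write
$\Delta^j_a=\Delta(d^a,\ldots,d^{a+j})$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Delta^k_{n-k}\le\max\bigl(\Delta^{k-1}_{n-k+1},\rho(w_n)_k\bigr)$ for all
$n\ge k$;
\item every $\xi\in K(I)$ satisfies $\xi\le\Delta^k_a$ for all large $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta^{-1}_a=0$. We show by induction on $j\le k$ that, for all $a$,
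\begin{equation}\label{eq:renew}
 \Delta^j_a\le\max\bigl(\Delta^{j-1}_{a+1},\rho(w_{a+j})_j\bigr)
 \quad\text{and}\quad [\Delta^j_a>\Delta^j_{a+1}]\text{ is $(j+1)$-small}.
\end{equation}
We have
\[
 Z(d^a,\ldots,d^{a+j})=[\Delta^j_a>\Delta^{j-1}_{a+1}]
 \subseteq[\Delta^{j-1}_a>\Delta^{j-1}_{a+1}]\cup\supp d^{a+j}_j .
\]
This set is $j$-small, trivially for $j=0$ and by induction otherwise. The
definition of $\rho$ now gives the inequality in \eqref{eq:renew}. Since
$\Delta^j_{a+1}=\max(\Delta^{j-1}_{a+1},d^{a+j+1}_j)$, it follows that
\[
 [\Delta^j_a>\Delta^j_{a+1}]\subseteq[\rho(w_{a+j})_j>d^{a+j+1}_j].
\]
The right side is $(j+1)$-small by hypothesis. This completes the induction.

The case $j=k$ gives (i), and shows that $\Delta^k_a\le\Delta^k_{a+1}$. Let
$\xi\in K(I)$. By (K1), (K2) and the condition on rows in $\preceq$, the set
$[\xi>d^a_0]$ is finite for some $a$. Outside this set,
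$\xi\le d^a_0\le\Delta^k_a$. For each $t$ inside it, (K3) gives $n\ge k$ with
$\xi(t)\le d^n_k(t)\le\Delta^k_{n-k}(t)$. This proves (ii).
\end{proof}

The proof uses only finite unions and maxima. It therefore also applies to
sequences in a forcing extension, with $D$, $Q$, $\preceq$ and $\rho$ taken from
the ground model.

\section{Capture with avoidance}\label{sec:capture}

In this section, $w_n$ denotes the last $\min(n+1,k)$ terms of a sequence up to
$d^n$, and $D^{\le k}$ is the set of nonempty sequences of length at most $k$.
The function $v$ below will bound the replies of a $k$-tactic, and $\Phi$ will
bound the targets that it can serve.

\begin{theorem}[Capture with avoidance]\label{thm:capture}
For the system, let $v:D^{\le k}\to D$ and $\Phi:D^k\to Q$ be arbitrary. There
are a $\preceq$-increasing sequence $(d^n)_{n<\omega}$, generating an ideal $I$,
and a target $\xi\in K(I)$ such that
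\[
 v(w_n)\preceq d^{n+1}\quad\text{for all }n,\qquad
 \xi\not\le\Phi(w_n)\quad\text{for all }n\ge2k-1.
\]
\end{theorem}

We first prove three lemmas about a single band with parameter $\theta$.

\subsection{One move}

A \emph{node of depth $i$} is an element $p$ of $\omega\times\theta^i$. The
extensions of $p$ in $T$ form an interval $T_p$. Put
$Q_p=\prod_{t\in T_p}\mu_t$, and let $D_p$ be the set of moves whose records all
vanish on $T_p$.

\begin{lemma}\label{lem:move}
For every node $p$ and every $F:D_p\to Q_p$, there is $c\in Q_p$ such that each
$b\in D_p$ has some $d\ge b$ in $D_p$ with $F(d)\le c$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the part of $T$ preceding $T_p$, and let $\nu=\nu_{\min T_p}$.
For $\gamma<\theta$ and a tuple $\ell$ of functions on $\Lambda$, let
$D(\gamma,\ell)$ consist of the $d\in D_p$ that restrict to $\ell$ on $\Lambda$
and for which $\gamma$ shows that each $\supp d_i$ is $i$-small. These sets cover
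$D_p$. At most $\theta\cdot\nu^\theta\le2^\nu$ of them are nonempty.

If $t$ follows $T_p$, then $|Q_p|\le\nu_t^\theta\le2^{\nu_t}<\mu_t$. Hence each
$D(\gamma,\ell)$ is closed under suprema of nonempty families of size at most
$|Q_p|$. It follows that $F$ takes some value $c(\gamma,\ell)$ on a
$\le$-cofinal subset of each nonempty $D(\gamma,\ell)$. Otherwise, choose for
each value a member above which that value is not taken in $D(\gamma,\ell)$. The
supremum of these members could have no value at all.

Let $c$ be the supremum of the functions $c(\gamma,\ell)$. It belongs to $Q_p$,
because $\mu_t$ is regular and exceeds $2^\nu$ for each $t\in T_p$.
\end{proof}

\subsection{One window}

\begin{lemma}\label{lem:window}
For every $\Psi:D^k\to Q$, there is $c\in Q$ with the following property. Fix any
row, and let $b^1,\ldots,b^k\in D$ be presented one at a time, each possibly
depending on our earlier answers. We can answer $b^i$ with $u^i\succeq b^i$ so
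that $\Psi(u^1,\ldots,u^k)(t)\le c(t)$ for some $t$ in that row.
\end{lemma}

\begin{proof}
Put $\Psi_k=\Psi$, and define $\Psi_{i-1}:D^{i-1}\to Q$ by downward recursion.
Given $u\in D^{i-1}$ and a node $p$ of depth $i$, apply Lemma~\ref{lem:move} to
$d\mapsto\Psi_i(u,d)\res T_p$. Let $\Psi_{i-1}(u)\res T_p$ be the resulting
bound. These intervals $T_p$ partition $T$. Let $c$ be the single value of
$\Psi_0$.

Let $p_0$ be the node of depth $0$ that defines the given row. We choose nodes
$p_i$ of depth $i$ and moves $u^i$, maintaining
\begin{equation}\label{eq:low}
 \Psi_i(u^1,\ldots,u^i)\le c\quad\text{on }T_{p_i}.
\end{equation}
Given $b^i$, choose $\gamma<\theta$ showing that each $\supp b^i_j$ is $j$-small.
Let $p_i$ be $p_{i-1}$ followed by $\gamma$. Obtain $b'\in D_{p_i}$ from $b^i$ by
setting all records to zero on $T_{p_i}$. Records $j\ge i$ do not change, by the
choice of $\gamma$. For $j<i$, the set $T_{p_i}$ is $(j+1)$-small and lies in one
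row. Thus $b^i\preceq b'$.

By the definition of $\Psi_{i-1}$, some $u^i\ge b'$ satisfies
$\Psi_i(u^1,\ldots,u^i)\le\Psi_{i-1}(u^1,\ldots,u^{i-1})$ on $T_{p_i}$. This
preserves \eqref{eq:low}. At the end, take $t=p_k$.
\end{proof}

Each move uses up one level of the tree. This is where the number $k$ enters.

\subsection{Alternating the two bands}

\begin{lemma}\label{lem:blocks}
Let $v_n:D^{\le k}\to D$ and $\Phi_n:D^k\to Q$ be given for $n<\omega$. Fix
$N\ge1$, and call the intervals $[N+2ks,\,N+2k(s+1))$, for $s<\omega$,
\emph{blocks}. There are a $\preceq$-increasing sequence $(d^n)$, generating an
ideal $I$, and $\xi\in K(I)$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $v_n(w_n)\preceq d^{n+1}$ for all $n$, and $\xi\le d^0_0$;
\item $\xi\not\le\Phi_n(w_n)$ whenever the times $n-k+1,\ldots,n$ lie in one
block.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $v_n(w)$ is pointwise above the last move of $w$. In each
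block we choose the first $k$ moves freely and obtain the other $k$ from the rule
$d^{n+1}=v_n(w_n)$. All moves of block $s$ are then functions of its first $k$
moves $u$. Let $\Psi^s(u)$ be the maximum of $\Phi_n(w_n)$ over the windows
contained in that block.

Lemma~\ref{lem:window} gives a bound $c^s$ for $\Psi^s$. These bounds do not
depend on the play. Put $c=\sup_s(c^s+1)\in Q$ and $d^0=(c,0,\ldots,0)$. Follow
the rule $d^{n+1}=v_n(w_n)$ until the first block.

In block $s$, choose the first $k$ moves by Lemma~\ref{lem:window} in row $s$,
using the values $v_n(w_n)$ as the presented moves. This yields $t^s$ in row $s$
with $\Psi^s(u)(t^s)<c(t^s)$. If $s\ge1$, make one change to the first presented
move: raise its last record at $t^{s-1}$ to at least $c(t^{s-1})$.

Let $\xi(t^s)=c(t^s)$ for all $s$, and let $\xi$ vanish elsewhere. Then (K1)
holds, $\xi\le d^0_0$ gives (K2), and the changes give (K3). For a window in
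block $s$, we have $\Phi_n(w_n)(t^s)<\xi(t^s)$.
\end{proof}

The lemma says nothing about windows that cross a boundary between blocks. The
other band takes care of them.

\begin{proof}[Proof of Theorem~\ref{thm:capture}]
First treat the second band. For a window $w$ in $D^{(2)}$, let $v_n(w)$ be the
supremum of the second components of $v(w',w)$, over all windows $w'$ in
$D^{(1)}$ of the same length. Define $\Phi_n(w)$ from $\Phi$ in the same way.
These suprema exist because the second band has parameter $|D^{(1)}|^+$. Apply
Lemma~\ref{lem:blocks} with $N=2k$. We obtain a sequence in $D^{(2)}$ and a
target $\xi^{(2)}$.

Now substitute this fixed sequence into $v$ and $\Phi$, and take first
components. This gives time-dependent functions on the first band. Apply
Lemma~\ref{lem:blocks} with $N=k$, obtaining a sequence in $D^{(1)}$ and a target
$\xi^{(1)}$.

Pair the two sequences and put $\xi=(\xi^{(1)},\xi^{(2)})$. Then
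$v(w_n)\preceq d^{n+1}$ for all $n$, and $\xi\in K(I)$, with $d^0$ serving for
(K2). For $n\ge2k-1$, the window $w_n$ begins in $[jk,(j+1)k)$ for some $j\ge1$.
It is therefore contained in $[jk,(j+2)k)$. This is a block of the first band if
$j$ is odd, and of the second if $j$ is even. In either case
$\xi\not\le\Phi(w_n)$.
\end{proof}

\section{From witnesses to spaces}\label{sec:spaces}

\subsection{Generic languages}

Let $R$ be the disjoint union of the sets $D$ and $Q$ of the systems for all
$k\ge1$. For $Y\subseteq R$, define $\cl(Y)$ separately in each system. It
contains a move $d$ if $d\preceq e$ for some $e\in Y\cap D$. It contains a target
$\xi$ if $\xi$ is below the maximum of finitely many functions from
\[
 (Y\cap Q)\cup\{e_k:e\in Y\cap D\}.
\]
The operator $\cl$ is monotone and satisfies $Y\subseteq\cl(Y)$. It is idempotent
because $d\preceq e$ implies $d_k\le e_k$. Call $Y\subseteq F$ \emph{$F$-closed}
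if $\cl(Y)\cap F=Y$.

A condition in $\mathbb P$ is a triple $(F,\ell,a)$, with a finite \emph{domain}
$F\subseteq R$, a \emph{length} $\ell<\omega$, and \emph{traces}
$a(m)\subseteq F$ for $m<\ell$. A condition $(F',\ell',a')$ extends it if
$F'\supseteq F$, $\ell'\ge\ell$, and
\[
 a'(m)\cap F=a(m)\ \text{ for }m<\ell,\qquad
 a'(m)\cap F\text{ is $F$-closed for }\ell\le m<\ell'.
\]
This relation is transitive, since an $F'$-closed set meets $F$ in an $F$-closed
set. By the $\Delta$-system lemma, any uncountable set of conditions contains two
of the same length whose traces agree on the common part of their domains. Their
union extends both, so $\mathbb P$ is ccc.

For $z\in R$, let $A_z$ be the set of $m$ such that $z\in a(m)$ for some
condition in the generic filter. For a target $\xi$, we write $L_\xi$ for $A_\xi$
and call it the \emph{language} of $\xi$.

\begin{lemma}[Genericity]\label{lem:generic}
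The following are forced.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d\preceq e$, then $A_e\subseteq^*A_d$. If $\xi\le\max(h,d_k)$, where
$h,\xi\in Q$ and $d\in D$, then $A_d\cap L_h\subseteq^*L_\xi$.
\item Every set $A_d\cap L_h$ is infinite. If $E\subseteq D$ is finite and has no
member $\preceq e$, then $A_e\setminus\bigcup_{d\in E}A_d$ is infinite.
\item Let $S\subseteq R$ be in the ground model, and let $\xi\notin\cl(S)$.
Suppose $\dot f$ names a sequence of finite subsets of $\omega$, and each
$\dot f(j)$ is decided by a maximal antichain of conditions with domains in $S$.
Then $(\dot f(j)\setminus j)\cap L_\xi=\varnothing$ for infinitely many $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), once the elements concerned belong to a domain $F$, all later traces on
$F$ are $F$-closed. For (ii), any condition can be lengthened by the trace
$\cl(Y)\cap F$. Use $Y=\{d,h\}$ or $Y=\{e\}$, and apply density.

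For (iii), fix a condition $(F,\ell,a)$ with $\xi\in F$, and any $j\ge\ell$. Its
restriction to $S$ is compatible with a member of the antichain for $\dot f(j)$.
Restrict a common extension to $S$ and lengthen it. This gives a condition
$(F',\ell',a')$ with $F'\subseteq S$ that extends the restriction of $(F,\ell,a)$
and forces $\dot f(j)\subseteq\ell'$. Note that $F\cap F'=F\cap S$.

Define a condition with domain $F\cup F'$, length $\ell'$, and traces
\[
 a(m)\cup a'(m)\ \ (m<\ell),\qquad
 a'(m)\cup\bigl(\cl(a'(m)\cap F)\cap F\bigr)\ \ (\ell\le m<\ell').
\]
For $m\ge\ell$, the set $a'(m)\cap F$ is $(F\cap S)$-closed, so the new trace
meets $F'$ in exactly $a'(m)$. It meets $F$ in an $F$-closed set. Thus the new
condition extends both. Its traces from $\ell$ on lie in $\cl(S)$ and so omit
$\xi$. It therefore forces $(\dot f(j)\setminus j)\cap L_\xi=\varnothing$. Since
$j$ was arbitrarily large, density gives (iii).
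\end{proof}

\subsection{The spaces}

Work in the extension, and fix $k$. The sets $D$ and $Q$ remain those of the
ground model. Let $X_k$ be the set of pairs $(x,I)$, with $x\subseteq\omega$ and
$I$ an ideal of $D$, such that
\begin{equation}\label{eq:points}
 x\subseteq^*A_d\ \text{ for all }d\in I,\qquad
 x\cap L_\xi\text{ is infinite for all }\xi\in K(I).
\end{equation}
A \emph{position} is a pair $(s,d)\in2^{<\omega}\times D$, and $s$ is its
\emph{stem}. Its \emph{basic set} is
\[
 [s,d]=\{(x,I)\in X_k: x\text{ extends }s,\ d\in I,\ x\setminus|s|\subseteq A_d\}.
\]
Give $X_k$ the topology generated by the basic sets and their complements.

\begin{lemma}[Basic sets]\label{lem:basic}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Basic sets are nonempty. If $[s',e]\subseteq[s,d]$, then $d\preceq e$ and
$A_e\setminus|s'|\subseteq A_d\setminus|s|$.
\item Suppose $d\preceq e$, the stem $s'$ extends $s$, its new ones lie in $A_d$,
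and $A_e\setminus|s'|\subseteq A_d$. Then $[s',e]\subseteq[s,d]$. In particular,
this holds if $d\preceq e$ and $s'$ is $s$ followed by enough zeros.
\item The space $X_k$ is zero-dimensional, Hausdorff and ccc. Every nonempty open
set contains a basic set.
\item Let $([s_n,d^n])_n$ be decreasing, with stems of unbounded length. Let $x$
be the union of the stems and $I$ the ideal generated by the $d^n$. The
intersection is nonempty if and only if $x\cap L_\xi$ is infinite for all
$\xi\in K(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $Y=A_e\setminus|s'|$ and $J=\{d:d\preceq e\}$, and fix $m\in Y$. By
Lemma~\ref{lem:generic}(i)--(ii), both $(s'\cup Y,J)$ and
$(s'\cup(Y\setminus\{m\}),J)$ are points of $[s',e]$. If both lie in $[s,d]$,
then $d\in J$. They differ at $m$, so $m\ge|s|$, and then $m\in A_d$.

(ii) This follows from the definition and Lemma~\ref{lem:generic}(i).

(iii) If $(x,I)\in X_k$ and $d\in I$, then $(x,I)\in[x\res n,d]$ for all large
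$n$. Hence the clopen basic sets separate points.

Consider a neighborhood of $(x,I)$ of the form
$\bigcap_i[s_i,d^i]\setminus\bigcup_j[r_j,b^j]$, with finitely many $i$ and $j$.
Choose $e\in I$ above all $d^i$ and above those $b^j$ that belong to $I$. Choose
$n$ larger than all the stem lengths, with $A_e\setminus n\subseteq A_{d^i}$ for
every $i$. If $b^j\in I$, then $x$ either fails to extend $r_j$ or has an element
$\ge|r_j|$ outside $A_{b^j}$. Increase $n$ so that $x\res n$ already shows this.
The remaining $b^j$ are not below $e$, so Lemma~\ref{lem:generic}(ii) gives
$m\ge n$ in $A_e$ and outside all the corresponding $A_{b^j}$. Let $s$ be
$x\res n$ followed by zeros and a final one at $m$. Then $[s,e]$ lies in each
$[s_i,d^i]$ by (ii), and misses each $[r_j,b^j]$.

Finally, two basic sets with the same stem meet, by (ii) and the directedness of
$D$. So $X_k$ is ccc.

(iv) The stems are pairwise comparable, and the $d^n$ increase by (i). If
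$m\in x\setminus|s_n|$, any point of a later basic set whose stem is longer than
$m$ shows that $m\in A_{d^n}$. Thus $(x,I)$ satisfies the first half of
\eqref{eq:points}. If it satisfies the second half, it lies in all the basic
sets. Conversely, a common point has the form $(x,I')$ with $I'\supseteq I$, and
$K(I)\subseteq K(I')$.
\end{proof}

\section{The complete tactic-width hierarchy}\label{sec:hierarchy}

\subsection{Every finite level}

\begin{proposition}[Exact finite levels]\label{prop:levels}
In the extension by $\mathbb P$, we have $\tw(X_k)=k+1$ for every $k\ge1$.
\end{proposition}

\begin{proof}
\emph{Upper bound.} Fix a choice of a position whose basic set lies inside each
nonempty open set. Let $(s_n,d^n)$ be the choice for $U_n$, and use the notation
of Lemma~\ref{lem:persist}. The reply of \NE{} will be $[s'_n,e^n]$, where
$e^n=\rho(w_n)$.

While her window has fewer than $k+1$ moves, she obtains $s'_n$ by padding $s_n$
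with enough zeros. For $n\ge k$, put
\[
 h_n=\Delta^{k-1}_{n-k},\qquad C_n=(A_{d^n}\cap L_{h_n})\setminus|s_n|,\qquad
 m_n=\min C_n .
\]
Her window determines both $h_n$ and $h_{n+1}$. She extends $s_n$ by a one at
$m_n$ and zeros elsewhere. She makes $s'_n$ so long that
\begin{equation}\label{eq:thresholds}
 A_{e^n}\setminus|s'_n|\subseteq A_{d^n},\qquad
 (A_{e^n}\cap L_{h_{n+1}})\setminus|s'_n|\subseteq L_{h_n},
\end{equation}
omitting the second requirement if no length achieves it. By
Lemma~\ref{lem:basic}(ii), this is a legal $(k+1)$-tactic.

In any play, Lemma~\ref{lem:basic}(i) gives $e^n\preceq d^{n+1}$, so
Lemma~\ref{lem:persist} applies. Part (i) of that lemma yields
$h_n\le\max(h_{n+1},e^n_k)$. By Lemma~\ref{lem:generic}(i), the second
requirement in \eqref{eq:thresholds} is therefore never omitted.
Lemma~\ref{lem:basic}(i) also gives
$A_{d^{n+1}}\setminus|s_{n+1}|\subseteq A_{e^n}\setminus|s'_n|$. Hence
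$C_{n+1}\subseteq C_n$ and $m_{n+1}>m_n$.

Let $x$ and $I$ be the outcome of the play, and let $\xi\in K(I)$. By
Lemma~\ref{lem:persist}(ii), some $a\ge k$ has
$\xi\le\Delta^k_{a-k}=\max(h_a,d^a_k)$. Then $C_a\subseteq^*L_\xi$. The set $C_a$
contains every $m_n$ with $n\ge a$, and these numbers belong to $x$. So
$x\cap L_\xi$ is infinite, and \NE{} wins by Lemma~\ref{lem:basic}(iv).

\medskip\noindent\emph{Lower bound.} Let $\tau$ be a $k$-tactic. Choose a
function $\bar\tau$ from sequences of at most $k$ positions to positions as
follows. If the basic sets of the sequence decrease, the value has its basic set
inside the reply of $\tau$ to them, and its stem properly extends the last stem.
This is possible by Lemma~\ref{lem:basic}(ii)--(iii). Other values are arbitrary.
Fix a name for $\bar\tau$ that is forced to be a function between these
ground-model sets.

Work in the ground model. For $w\in D^{\le k}$, only countably many sequences of
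positions have $w$ as their sequence of moves. For each, choose a maximal
antichain deciding the value of $\bar\tau$. Let $S(w)\subseteq R$ consist of the
domains of all these conditions and the moves in all the decided values. It is
countable, since $\mathbb P$ is ccc. Put
\[
 v(w)=\sup(S(w)\cap D),\qquad
 \Phi(w)=\sup\bigl((S(w)\cap Q)\cup\{d_k:d\in S(w)\cap D\}\bigr).
\]
Theorem~\ref{thm:capture} supplies a sequence $(d^n)$, its ideal $I$, and
$\xi\in K(I)$. Its windows $w_n$ have length at most $k$. For $n\ge2k-1$, the
relation $\xi\not\le\Phi(w_n)$ implies $\xi\notin\cl(S(w_n))$.

Now pass to the extension. Let \EM{} open with $[\varnothing,d^0]$. Suppose
$\bar\tau$ gave $(s,e)$ in round $n-1$. Then $e\in S(w_{n-1})$, so
$e\preceq d^n$. In round $n$, he pads $s$ with zeros to a length $j$ and uses the
move $d^n$. This is legal for all large $j$.

For $n\ge2k-1$, he chooses $j$ as follows. Let $f(j)$ be the set of ones in the
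stem that $\bar\tau$ would return, with $f(j)=\varnothing$ for $j<|s|$. The stem
$s$ and the earlier stems in the window are fixed finite objects. So $f$ has a
name whose values are decided by the antichains used to define $S(w_n)$. By
Lemma~\ref{lem:generic}(iii), there are arbitrarily large $j$ with
$(f(j)\setminus j)\cap L_\xi=\varnothing$. He uses one that is legal.

He never adds a one to the stem, and from round $2k-1$ on, the ones added by
$\bar\tau$ avoid $L_\xi$. The union $x$ of the stems therefore meets $L_\xi$ in a
finite set. By Lemma~\ref{lem:basic}(iv), $\tau$ loses this play.
\end{proof}

\subsection{The remaining levels}

\begin{proof}[Completion of Theorem~\ref{thm:hierarchy}]
Proposition~\ref{prop:levels} gives every finite width above $1$. A one-point
space has width $1$. On the rationals, \EM{} wins by excluding one point in each
round, so the width is $\omega+1$.

The topological sum of the spaces $X_k$ is zero-dimensional, Hausdorff and ccc.
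On it, \NE{} wins by selecting a summand that meets the first move and following
its tactic. A winning $m$-tactic on the sum would restrict to one on $X_m$. The
sum therefore has width $\omega$.
\end{proof}

\begin{table}[htbp]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Space & Width & Reason\\
\midrule
One point & $1$ & Every play is won\\
$X_k$ & $k+1$ & Witnesses need $k+1$ consecutive moves\\
$\bigoplus_kX_k$ & $\omega$ & \EM{} selects the summand\\
Rationals & $\omega+1$ & \EM{} has a winning strategy\\
\bottomrule
\end{tabular}
\caption{Tactic widths in the extension by $\mathbb P$.}
\end{table}

\section{Why the hierarchy collapses under \texorpdfstring{$\GCH$}{GCH}}
\label{sec:gch}

Under $\GCH$, one move can bound a code for the history, a second can confirm a
shorter code, and a third can single that code out.

\begin{proof}[Proof of Theorem~\ref{thm:gch}]
We work in the complete Boolean algebra of regular open sets. For nonzero $U$,
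let $\kappa(U)$ be the least cardinal that is not the size of an antichain below
$U$. Let $\lambda(U)$ be the least size of a dense set below $U$. Neither
increases when $U$ shrinks. So there is a maximal antichain below each member of
which both are constant. Below each member, fix a dense set of least size.

By regularity, \NE{} can replace each move of \EM{} by a fixed subset taken from
these dense sets. The whole play then lies below one member of the antichain. We
may therefore assume that $\kappa$ and $\lambda$ are constant, and that \EM{}
plays from a dense set $\{B_\alpha:\alpha<\lambda\}$. If there is an atom, the
space is a single point. Otherwise $\lambda$ is infinite, and $\kappa$ is regular
and uncountable by the theorem of \citet{et}.

Let $\ind(U)$ be the least $\alpha$ with $B_\alpha\subseteq U$. This index cannot
decrease when $U$ shrinks. It can be made larger than any given ordinal below
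$\lambda$, since fewer than $\lambda$ sets are never dense below $U$.

\emph{Room for confirmations.} We find a cardinal $\nu$ with
$\nu\le\lambda\le\nu^+$, and sets $M(U)\subseteq\nu$ of size less than $\kappa$,
with two properties. First, $M(U)\subseteq M(W)$ whenever $W\subseteq U$. Second,
for every $y<\nu$ and every $U$, some nonzero $W\subseteq U$ has $y\in M(W)$.

If $\lambda<\kappa$, take $M(U)=\nu=\lambda$. If $\lambda=\kappa$, take
$\nu=\lambda$ and $M(U)=\ind(U)$. Suppose $\lambda>\kappa$. Let $\nu$ be the
predecessor of $\lambda$ if there is one, and $\lambda$ otherwise. We choose
maximal antichains $\mathcal A_y$ for $y<\nu$ by recursion. Let $\mathcal M_y$ be
the set of nonzero infima of fewer than $\kappa$ members of the earlier
antichains. By $\GCH$,
\[
 |\mathcal M_y|\le(|y|+\kappa)^{<\kappa}<\lambda .
\]
So the nonzero elements containing no member of $\mathcal M_y$ are dense. Choose
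$\mathcal A_y$ from among them.

Put $y\in M(U)$ if $U$ lies below a member $a_y$ of $\mathcal A_y$. Both
properties hold. If $M(U)$ contained an increasing sequence
$(y_\alpha)_{\alpha<\kappa}$, the infima $\bigwedge_{\beta<\alpha}a_{y_\beta}$
would be nonzero and strictly decreasing. Their successive differences would form
an antichain of size $\kappa$. Hence $|M(U)|<\kappa$.

\emph{The tactic.} For each $U$, fix pairwise disjoint nonzero sets
$U[y]\subseteq U$, indexed by $y\in M(U)\cup\{*\}$. Fix injections
$e_\beta:\beta\to\nu$ for $\beta<\lambda$, and code finite sequences of moves by
ordinals below $\lambda$. Let $g_n$ code $(U_0,\ldots,U_n)$. As a fixed function
of this history, \NE{} chooses a nonzero $W_n\subseteq U_n$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\ind(W_n)>g_n$;
\item if $n\ge1$, then $y_{n-1}=e_{\ind(U_n)}(g_{n-1})$ belongs to $M(W_n)$;
\item $W_n\subseteq U_n[y_{n-2}]$ if $n\ge2$, and $W_n\subseteq U_n[*]$
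otherwise.
\end{enumerate}
Since $U_n\subseteq W_{n-1}$, the previous round guarantees that $y_{n-1}$ is
defined and that $y_{n-2}\in M(U_n)$. She achieves (iii) first, and then shrinks
for (i) and (ii). Her reply is $\sigma(W_0,\ldots,W_n)$, where $\sigma$ is a
winning strategy. She wins because the $W_n$ form a play against $\sigma$.

It remains to recover the history from three moves. Given
$(U_{n-2},U_{n-1},U_n)$, she finds the unique $y$ with
$U_n\subseteq U_{n-1}[y]$. If $y=*$, the window is the whole history. Otherwise
$y=e_{\ind(U_{n-2})}(g_{n-3})$, which determines $g_{n-3}$ and hence all earlier
moves. A shorter window is also the whole history. So this strategy is a
$3$-tactic.
\end{proof}

\section{Scope and remaining questions}\label{sec:scope}

For regular spaces, the two theorems settle the status of Telg\'arsky's
conjecture. For arbitrary spaces, they show that it cannot be refuted in $\ZFC$.
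They do not decide whether $\ZFC$ proves it using spaces that are not regular.

The lower bound does not depend on \NE{} being ignorant of the round number. If
$\tau$ may use that number, add countably many antichains to the definition of
each $S(w)$. The rest of the proof is unchanged.

Two quantitative questions remain. The languages $L_\xi$ are distinct, so the
continuum in our model is at least $|Q|$. We do not know how small it can be when
a regular ccc space has width $k+1$. We also do not know whether $\GCH$ alone
allows $3$ to be replaced by $2$ in Theorem~\ref{thm:gch}, as $\GCH+\square$
does.

\end{document}
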